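\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\dopt}{d_{\mathrm{opt}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\pw}{\operatorname{pw}}
\newcommand{\Ruler}{\textsc{Ruler}}
\newcommand{\Sweep}{\textsc{Sweep}}

\title{The Canadian Traveller Problem on weighted outerplanar graphs and on minor-closed families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $k$-Canadian Traveller Problem, a traveller must go from $s$ to $t$ in a known weighted graph in which up to $k$ edges are blocked. He learns of a blockage only at one of its endpoints. On outerplanar graphs, the optimal deterministic competitive ratio is $9$ for unit weights. For arbitrary weights, it was known to lie between $\Omega(\log k/\log\log k)$ and $O(k)$.

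We prove that it is $\Theta(\log k)$: a polynomial-time strategy achieves ratio $(4+o(1))\log_2k$, and no strategy does better than $2.88\log_2k$ when $k$ is large.

We then determine the order of the optimal ratio for every minor-closed family with arbitrary weights. It is $2k+1$ if the family contains all graphs $K_{2,r}$. Otherwise, it is $\Theta(\log k)$ if the family contains all outerplanar graphs, and constant if it does not. As a consequence, a constant ratio is achievable when the minimal $(s,t)$-cuts have bounded size, as conjectured by Beaudou \emph{et al.}
\end{abstract}

\noindent\textit{Keywords:} Canadian Traveller Problem; Online algorithms; Competitive analysis; Outerplanar graphs; Graph minors

\section{Introduction}

The \emph{$k$-Canadian Traveller Problem} ($k$-CTP) goes back to Papadimitriou and Yannakakis~\cite{PY}. A traveller has the map of a weighted graph and wants to walk from a source $s$ to a target $t$. At most $k$ edges are blocked, and he sees whether an edge is blocked only when he stands on one of its endpoints. A \emph{strategy} is an online algorithm directing his walk. Its \emph{competitive ratio} is the worst-case quotient of the length of this walk by the length of a shortest unblocked $(s,t)$-path. All strategies in this article are deterministic.

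On general graphs the optimal ratio is $2k+1$, as shown by Westphal~\cite{We}, and the lower bound already holds on $K_{2,k+1}$. Several works look for families on which one can do better. Berg\'e and Sala\"un~\cite{BS} obtained ratio $\sqrt2k+O(1)$ when the minimal edge $(s,t)$-cuts have bounded size, and ratio $2^{3/4}k+O(1)$ on a family that includes the outerplanar graphs.

Beaudou \emph{et al.}~\cite{BBC} proved that the optimal ratio on unit-weighted outerplanar graphs is $9$. This gives ratio $9S$ when the \emph{stretch}, the quotient of the largest weight by the smallest, is $S$. For arbitrary weights they proved a lower bound of order $\log k/\log\log k$. They asked whether ratio $O(\log k)$ is achievable there, and where the gaps between competitive regimes lie. They also conjectured that bounded $(s,t)$-cuts allow a constant ratio. Recently, Berg\'e \emph{et al.}~\cite{BCM} found the first tight intermediate regime, $\Theta(\sqrt k)$ on unit-weighted solid grids. They list the weighted outerplanar case as open.\footnote{The earlier lower bound is quoted as $\Omega(\log k)$ in~\cite{BCM}. The bound in the arXiv version of~\cite{BBC} is $e^{W((\ln k)/2)}-1=\Theta(\log k/\log\log k)$, where $W$ is the Lambert function.}

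\medskip
\noindent\textbf{Our results and outline.} Section~\ref{sec:prelim} fixes the notation. In Section~\ref{sec:outer}, we settle the order of the ratio on weighted outerplanar graphs. Let $\varphi=(1+\sqrt5)/2$, so that $2\log_\varphi k>2.88\log_2k$.

\begin{theorem}\label{thm:outer}
On arbitrarily weighted outerplanar graphs, there is a polynomial-time strategy with competitive ratio $4\log_2k+O((\log k)^{2/3})$, and every strategy has competitive ratio at least $2\log_\varphi k-O(\log\log k)$.
\end{theorem}

Outerplanar graphs have no $K_{2,3}$ minor. In Section~\ref{sec:minor}, we show that excluding some $K_{2,r}$ is enough for a logarithmic ratio.

\begin{theorem}\label{thm:minor}
For every $r\ge2$, there is a constant $c_r$ such that, for all $k$, $S$ and $p$, a polynomial-time strategy achieves competitive ratio
\[
c_r\bigl(1+\min\{\log_2k,\ \log_2S,\ p\}\bigr)
\]
on the $K_{2,r}$-minor-free graphs of stretch at most $S$ and pathwidth at most $p$.
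\end{theorem}

In particular, the bound $9S$ for outerplanar graphs becomes $O(1+\log S)$. The two theorems lead to a complete classification of the minor-closed families.

\begin{theorem}\label{thm:tri}
Let $\F$ be a minor-closed family of graphs. With arbitrary weights, the optimal competitive ratio on $\F$ is
\begin{enumerate}
\item[(i)] $2k+1$, if $\F$ contains $K_{2,r}$ for every $r$;
\item[(ii)] $\Theta(\log k)$, if $\F$ excludes some $K_{2,r}$ and contains every outerplanar graph;
\item[(iii)] $O(1)$, if $\F$ excludes some $K_{2,r}$ and some outerplanar graph.
\end{enumerate}
With unit weights, it is $\Theta(k)$ in case (i) and $O(1)$ in the two other cases. All upper bounds are achieved in polynomial time.
\end{theorem}

The conjecture of~\cite{BBC} follows from case (iii).

\begin{corollary}\label{cor:cuts}
For every $\mu$, a polynomial-time strategy achieves a constant competitive ratio on the weighted graphs whose minimal edge $(s,t)$-cuts have at most $\mu$ edges.
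\end{corollary}

Table~\ref{tab} compares these bounds with the earlier ones. We do not determine the leading constant in Theorem~\ref{thm:outer}.

\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\toprule
Family of graphs & earlier bounds & this article\\
\midrule
outerplanar & $\Omega(\frac{\log k}{\log\log k})$~\cite{BBC}, $2^{3/4}k+O(1)$~\cite{BS} & $\Theta(\log k)$\\
outerplanar, stretch $S$ & $9S$~\cite{BBC} & $O(1+\log S)$\\
$K_{2,r}$-minor-free, $r\ge3$ & $2k+1$~\cite{We} & $\Theta(\log k)$\\
unit-weighted $K_{2,r}$-minor-free & $2k+1$~\cite{We} & $O(1)$\\
bounded minimal edge $(s,t)$-cuts & $\sqrt2k+O(1)$~\cite{BS} & $O(1)$\\
\bottomrule
\end{tabular}
\caption{Competitive ratios of deterministic strategies for the $k$-CTP.}\label{tab}
\end{table}

Several ingredients have precedents. Restarting at a chord that joins the two sides of an outerplanar graph comes from~\cite{BBC}, as do the nested chords of our lower bound. Choosing among nested chords resembles the parking permit problem of Meyerson~\cite{Me} and the online sum-radii clustering of Fotakis and Koutris~\cite{FK}, whose deterministic ratio is also logarithmic. The budgets of Section~\ref{sec:outer} follow the ruler sequence, a close relative of the restart schedule of Luby, Sinclair and Zuckerman~\cite{LSZ}. At the smallest scale we retry shortest paths, as in~\cite{We}. The recursion of Section~\ref{sec:minor} is in the spirit of the induction on the width used by Fiat \emph{et al.}~\cite{FFK} for layered graph traversal.

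\section{Definitions and first observations}\label{sec:prelim}

\subsection{Graph preliminaries}

Graphs $G=(V,E,\omega)$ are finite, simple, undirected and connected, with positive rational weights. We write $\omega(P)$ for the total weight of a path or a tree $P$, and $d_T$ for the distance in a tree $T$. A \emph{leaf} of a rooted tree is a vertex of degree $1$ other than the root. Two vertices of a rooted tree are \emph{comparable} if one is an ancestor of the other.

A \emph{path decomposition} of $G$ is a sequence of vertex sets, called bags, such that every edge lies in a bag and every vertex lies in a nonempty set of consecutive bags. Its width is the largest size of a bag minus one. The \emph{pathwidth} $\pw(G)$ is the minimum width of a path decomposition.

The graph $G$ has a $K_{2,r}$ minor as soon as it has two disjoint connected vertex sets and $r$ further vertices, each adjacent to both sets. We use this in the following form.

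\begin{lemma}\label{lem:few}
Let $G$ have no $K_{2,r}$ minor, $r\ge2$. Let $T$ be a rooted subtree of $G$, and let $X$ be a connected vertex set disjoint from $T$. Then $T$ does not have $r$ pairwise incomparable vertices that all have a neighbour in $X$.
\end{lemma}
\begin{proof}
The proper ancestors of $r$ such vertices form a connected set that avoids them and is adjacent to each of them. Together with $X$, it gives a $K_{2,r}$ minor.
\end{proof}

\subsection{Problem definition and competitive analysis}

The traveller is given $G$, $s$, $t$ and $k$. We assume $2\le k\le|E|$ when describing strategies. A hidden set $E_*$ of at most $k$ edges is \emph{blocked}, and $s$ and $t$ are connected in $G\setminus E_*$. An edge is \emph{revealed} once one of its endpoints has been visited. An edge or a path is \emph{open} if it contains no blocked edge, and \emph{apparently open} if it contains no revealed blocked edge.

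Let $d$ be the distance in $G\setminus E_*$, and let $\dopt=d(s,t)$. A strategy has competitive ratio $c$ on a family if the traveller always walks at most $c\,\dopt$ on its graphs. The \emph{optimal} ratio is the infimum of these values $c$. Every procedure below halts as soon as the traveller reaches $t$.

All $(s,t)$-paths cross the same sequence of blocks of $G$, and they enter and leave each block at the same two vertices. Running a strategy in each of these blocks in turn gives the following observation of~\cite{BBC}.

\begin{lemma}\label{lem:blocks}
If ratio $c$ is achievable between the entry and the exit of each of these blocks, then it is achievable in $G$.
\end{lemma}

\section{Logarithmic competitive ratio for weighted outerplanar graphs}\label{sec:outer}

We describe a strategy \Ruler, bound its ratio, and then prove the lower bound of Theorem~\ref{thm:outer}.

\subsection{Presentation of the strategy}

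Number the vertices $1,\dots,n$ around the outer face so that $t=n$. The words \emph{left} and \emph{right} refer to this order. No two edges cross, that is, there are no edges $ac$ and $bd$ with $a<b<c<d$. Consequently,
\begin{equation}\label{eq:sep}
\text{if $ab\in E$, every walk from a vertex of $[a,b]$ to a vertex outside $(a,b)$ contains $a$ or $b$.}
\end{equation}
Let $h=\lceil\log_2k\rceil$, $K=2^h$ and $\eps=1/\lceil2h^{1/3}\rceil$.

\medskip\noindent\textbf{Pushes.} The traveller maintains an interval $I=[\ell,\rho]$ and an increasing open path $Q$ from $\ell$ to $\rho$ whose vertices have all been visited. An edge with exactly one end in $I$ has this end on $Q$, for otherwise it would cross an edge of $Q$. Such an edge is therefore revealed.

Let $uv$ be open, with $u\in I$ and $v>\rho$. To \emph{push} $uv$, the traveller walks from $\rho$ back to $u$ along $Q$ and crosses $uv$. The part of $Q$ after $u$ is replaced by $uv$, and $v$ becomes the right end of $I$. Pushes to the left are symmetric. When he must push at the opposite end of $I$, he first makes a \emph{switch}: he walks along the whole of $Q$. An edge leaves $Q$ when it is walked backwards during a push. Hence, apart from the switches, the distance walked is at most twice the total weight pushed.

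\medskip\noindent\textbf{Scans.} A \emph{right scan of radius $\Delta$} uses the unit $\delta=(1+\eps)\Delta/K$ and has iterations $i=0,\dots,K-1$. For $u\in I$, let $\beta(u)$ be the iteration in which $u$ entered $I$, or $0$ if it was there before the scan. Let $2^{\nu(i)}$ be the largest power of $2$ dividing $i$. Iteration $i$ has two parts.
\begin{enumerate}
\item \textbf{Jump} (only if $i\ge1$). An open edge $uv$ with $u\in I$ and $v>\rho$ is \emph{eligible} if
\[
\omega(uv)\le2^{\nu(i)+1}\delta\qquad\text{and}\qquad\eps\,\omega(uv)\le(i-\beta(u))\,\delta .
\]
If there are eligible edges, push one whose end $v$ is rightmost.
\item \textbf{Crawl.} Let $I'$ be the current interval. Consider the apparently open paths of weight at most $\delta$ that start in $I'$ and have no vertex to the left of $\ell$. While one of them ends outside $I$, make an \emph{attempt}: choose one whose end is rightmost, and repeatedly push its first edge leaving $I$, until its end lies in $I$ or this edge is blocked.
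\end{enumerate}
Left scans are symmetric. The first condition in the jump limits the weight pushed. The second keeps $Q$ short, which makes switches cheap.

\medskip\noindent\textbf{Epochs.} \Ruler\ works in \emph{epochs}. An epoch starts from the current position $s'$, with $I=\{s'\}$ and with $\tau$ equal to half the minimum edge weight. It repeats the following \emph{round}, where $\Delta=\eps\tau$.
\begin{enumerate}
\item Among the open edges of weight at most $\tau+\Delta$ leaving $I$ to the right, push one that reaches farthest, if any. Do the same to the left. Call the resulting interval $I_1=[\ell_1,\rho_1]$.
\item Make a right scan and then a left scan, both of radius $\Delta$. If during these scans the traveller stands on an end of an open edge $ab$ with $a<\ell_1$, $b>\rho_1$ and $\omega(ab)\le\Delta$, then \emph{interrupt} the epoch and start a new one there.
\item Replace $\tau$ by $\tau+\Delta$.
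\end{enumerate}

\subsection{Competitive analysis}

\begin{lemma}\label{lem:scan}
A right scan of radius $\Delta$ has the following properties.
\begin{enumerate}
\item[(a)] Every open path of weight at most $\Delta$ that starts in the initial interval and has no vertex to the left of $\ell$ ends in the final interval.
\item[(b)] The total weight pushed is at most $(h+2)(1+\eps)\Delta$.
\item[(c)] At any time, the edges of $Q$ that were pushed by this scan have total weight $O(\Delta/\eps)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Cut the path into pieces by repeatedly removing its shortest initial segment of weight greater than $\delta$. What remains has weight at most $\delta$.

Consider a piece of weight $a\delta$, with $a>1$, whose first vertex is in $I$ when crawl $i$ begins. Let $uv$ be its last edge. The piece without $uv$ has weight at most $\delta$, so $u\in I$ after crawl $i$ and $\beta(u)\le i$. Let $2^q<a\le2^{q+1}$, and let $i'$ be the least multiple of $2^q$ with $i'\ge i+\eps a$. Then $i<i'<i+(1+\eps)a$. In jump $i'$, either $v$ is already in $I$ or $uv$ is eligible. So $v\in I$ when crawl $i'$ begins.

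Apply this to the successive pieces, starting with $i=0$. The indices stay below $(1+\eps)\Delta/\delta=K$. The remainder thus starts in $I$ at the beginning of some crawl, and its end is in $I$ after that crawl.

(b) The jumps push at most $\sum_{i=1}^{K-1}2^{\nu(i)+1}\delta=hK\delta$. An attempt pushes at most $\delta$. Each crawl has at most one successful attempt. A failed attempt stops at a blocked edge that was not revealed when the attempt began, so at most $k$ attempts fail. The crawls therefore push at most $2K\delta$.

(c) Let $u_1v_1,u_2v_2,\dots$ be the edges of $Q$ pushed by the jumps of this scan, from left to right. Then $\omega(u_jv_j)\le(\beta(v_j)-\beta(u_j))\delta/\eps$ and $\beta(v_j)\le\beta(u_{j+1})$. Their total weight is at most $K\delta/\eps$. The crawls add at most $2K\delta$.
\end{proof}

\begin{lemma}\label{lem:round}
At the beginning of each round, $I$ contains every vertex $v$ with $d(s',v)\le\tau$.
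\end{lemma}
\begin{proof}
This holds for the first round. Assume it for a round that is not interrupted, and let $I_2$ be the interval at the end of that round.

We first show that no open path of weight at most $\Delta$ leads from $I_1$ to a vertex outside $I_2$. Take a minimal such path. Only its first vertex is in $I_1$, and only its last vertex is outside $I_2$. By Lemma~\ref{lem:scan}(a) for the two scans, it has vertices on both sides of $I_1$. So it contains an edge $ab$ with $a<\ell_1$ and $b>\rho_1$, and one of $a,b$ lies in $I_2$. Hence some end of $I_2$ lies outside $(a,b)$. During the scans the traveller walked from $I_1$ to this end, so he visited $a$ or $b$ by~\eqref{eq:sep}. The round was then interrupted, a contradiction.

Now let $d(s',v)\le\tau+\Delta$, and suppose that a shortest open $(s',v)$-path leaves the interval $I$ of the beginning of the round. Its first vertex $v'$ outside $I$ is reached by an edge of weight at most $\tau+\Delta$, so $v'\in I_1$. Also $d(s',v')>\tau$, so $d(v',v)<\Delta$. Therefore $v\in I_2$.
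\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:outer}]
Consider an epoch, and let $\tau$ be the value at the beginning of its last round. The values $\tau_j$ of its rounds form a geometric sequence of ratio $1+\eps$. So $\sum_j\tau_j=O(\tau/\eps)$, and the radii $\eps\tau_j$ sum to at most $(1+\eps)\tau$. By Lemma~\ref{lem:scan}(b), the weight pushed in the epoch is at most
\[
2(h+2)(1+\eps)^2\tau+O(\tau/\eps).
\]
By Lemma~\ref{lem:scan}(c), round $j$ adds $O(\tau_j)$ to the weight of $Q$, so $\omega(Q)=O(\tau_j/\eps)$ throughout that round. Each round has at most four switches, so all switches together cost $O(\tau/\eps^2)$. The distance walked in the epoch is thus at most $\bigl(4(1+\eps)^2h+O(\eps^{-2})\bigr)\tau$.

If the epoch ends at $t$, then $d(s',t)>\tau$ by Lemma~\ref{lem:round}. Suppose it is interrupted at an end $s''$ of an edge $ab$. Every $(s',t)$-path contains $a$ or $b$ by~\eqref{eq:sep}. Both are at distance more than $\tau$ from $s'$, and $\omega(ab)\le\eps\tau$. Hence
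\[
d(s',t)>(1-\eps)\tau+d(s'',t).
\]
The final values $\tau$ of all epochs therefore sum to at most $\dopt/(1-\eps)$. The ratio is $4h+O(\eps h+\eps^{-2})=4\log_2k+O((\log k)^{2/3})$.

The epochs start at distinct vertices. Each has polynomially many rounds, and each scan makes $O(k)$ shortest-path computations. So \Ruler\ runs in polynomial time.
\end{proof}

\subsection{Lower bound for weighted outerplanar graphs}

\textbf{The graph.} Let $k\ge3$. Take two internally disjoint $(s,t)$-paths, called \emph{sides}. Each has $k^k$ \emph{light} edges of weight $k^{-k}$, numbered $0,\dots,k^k-1$ from $s$. On each side, for $1\le j<k$ and $0\le a<k^{k-j}$, add a chord of weight $j$ between the ends of the subpath formed by the light edges $ak^j,\dots,(a+1)k^j-1$. This chord \emph{covers} these edges. Finally, add a chord $st$ of weight $k$, which covers all light edges. The graph is outerplanar.

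\medskip\noindent\textbf{The adversary.} A vertex other than $t$ is a \emph{record} of its side if, when first visited, it is farther along this side than all vertices visited before. The source is the first record of both sides. At each new record, the adversary blocks the next light edge of the side, which was not revealed before. The adversary stops when $k$ edges are blocked or $t$ is reached. All other edges are open.

Fix a side. Let $x_1=s,\dots,x_m$ be its records when the adversary stops, and let $f_1,\dots,f_m$ be the corresponding blocked edges. The record $x_{i+1}$ is reached by a chord $e_i$ covering $f_i$, of weight $w_i<k$. In base $k$, the number of $f_{i+1}$ is obtained from that of $f_i$ by setting the $w_i$ lowest digits to zero and increasing the next digit by one. There are at most $k-2$ such moves, so no carry ever occurs. It follows that, until the adversary stops, $t$ can only be reached through $st$. It also follows that
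\begin{equation}\label{eq:cover}
\text{for $a<b$, a single chord of weight $1+\max(w_a,\dots,w_{b-1})$ covers $f_a,\dots,f_b$.}
\end{equation}

Let $X(a,b)$ be the minimum weight of a set of chords covering $f_a,\dots,f_b$. Let $c(a,b)$ be the distance walked on this side between the first visits of $x_a$ and $x_b$. Put $g(y)=y\log_\varphi y-2y+2$.

\begin{lemma}\label{lem:golden}
For all $a\le b$ and all integers $1\le y\le X(a,b)$, we have $c(a,b)\ge g(y)$.
\end{lemma}
\begin{proof}
We use induction on $b-a$. If $a=b$, then $y=1$ and $g(1)=0$. Otherwise, let $i$ be the first index maximizing $w_i$ among $a,\dots,b-1$, and let $y_1=X(a,i)$. If $y\le y_1$, apply the induction hypothesis to $(a,i)$. So assume $y_2=y-y_1\ge1$. Note that $y_2\le X(i+1,b)$.

By~\eqref{eq:cover}, we have $w_i\ge y-1$. By~\eqref{eq:cover} and the choice of $i$, the chord $e_i$ covers $f_a,\dots,f_i$. To go from $x_i$ back to the beginning of $e_i$, the traveller must therefore use chords covering $f_a,\dots,f_{i-1}$. These weigh at least $y_1-1$, since a chord of weight $1$ covers $f_i$. Hence
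\[
c(a,b)\ge g(y_1)+(y_1-1)+(y-1)+g(y_2).
\]
Since $\varphi^{-2}+\varphi^{-1}=1$, Gibbs' inequality gives
\[
y_1\log_\varphi\frac y{y_1}+y_2\log_\varphi\frac y{y_2}\le2y_1+y_2=y_1+y .
\]
Together, these two inequalities give $c(a,b)\ge g(y)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:outer}]
Let $X$ be the smaller of the two values $X(1,m)$, one for each side. The outermost chords of an optimal cover, completed with light edges, form an open $(s,t)$-path. So $\dopt\le X+1$.

The traveller walks at least $2g(X)$, by Lemma~\ref{lem:golden} applied to both sides. He also walks at least $k-2$, since he crosses either $st$ or $k-2$ chords. If $X\le k/\log^2k$, the ratio is $\Omega(\log^2k)$. Otherwise it is at least $2g(X)/(X+1)\ge2\log_\varphi k-O(\log\log k)$.
\end{proof}

\section{The case of $K_{2,r}$-minor-free graphs}\label{sec:minor}

Fix $r\ge2$ and a graph $G$ with no $K_{2,r}$ minor, of stretch at most $S$ and pathwidth at most $p$. Let $L=1+\lceil\min\{\log_2k,\log_2S,p\}\rceil$. The hidden constants in this section depend only on $r$ and on the parameters $w,\eta$ below.

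The explored region may now grow at several places that are far apart. Before leaving one place for another, the traveller explores ahead at both, with an effort proportional to their distance. Either this makes enough progress to pay for the trip, or one place turns out to separate the other from $t$. Lemma~\ref{lem:links} shows that the second event can be charged to the explored edges.

\subsection{Presentation of the strategy}

Let $H$ be a connected induced subgraph of $G$ containing $t$. For $X\subseteq V(H)\setminus\{t\}$, let $C(X)$ be the vertex set of the component of $t$ in $H\setminus X$. Blocked edges count as edges in this definition. A vertex of $X$ is \emph{live} if it has a neighbour in $C(X)$. Removing a non-live vertex from $X$ does not change $C(X)$. We identify a tree with its vertex set in this notation. By Lemma~\ref{lem:few}, a rooted subtree of $H\setminus\{t\}$ has fewer than $r$ live leaves.

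A \emph{known tree} is a rooted subtree of $H\setminus\{t\}$ whose edges are open and whose vertices have been visited. A tree $T\supseteq A$ \emph{$R$-encloses} $A$ if no open path of $H$ of weight at most $R$ starts in $A$ and ends in $C(T)$.

\begin{proposition}\label{prop:sweep}
For every integer $1\le w<r$ and every rational $0<\eta\le1$, there are a constant $c$ and a polynomial-time procedure $\Sweep_{w,\eta}(H,A,R)$ with the following properties. It starts at the root of a known tree $A$, and the traveller walks at most $c\,(LR+\omega(A))$. Unless he reaches $t$, he comes back to this root with a known tree $T\supseteq A$ such that
\[
\omega(T)-\omega(A)\le cLR+\eta\,\omega(A),
\]
and either $T$ $R$-encloses $A$ (\emph{success}) or $T$ has more than $w$ live leaves (\emph{overflow}).
\end{proposition}

We build the procedure by induction on $w$. Let $\eta'=\eta/(56r^3)$. Let $c'$ be the constant of $\Sweep_{w-1,\eta'}$, with $c'=0$ if $w=1$. Choose an integer $m\ge8$ with
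\begin{equation}\label{eq:m}
2c'+r^2+4r\le\eta'rm,
\end{equation}
and put $M=mL$ and $\delta=R/k$.

\medskip\noindent\textbf{State and deadlines.} The procedure maintains a known tree $T$, initially $A$, and the set $C=C(T)$. It also maintains a \emph{clock} $\tau$, initially $0$, and the position $x$ of the traveller, initially the root. It runs in \emph{steps}. A vertex that is initially outside $C$ has \emph{label} $\lambda(v)=0$. A vertex that leaves $C$ during a step receives as its label the value of the clock at the end of this step.

An open edge $e=uv$ with \emph{tail} $u\in T$ and \emph{head} $v\in C$ is \emph{pending}. Its \emph{range} is $d_T(x,u)+\omega(e)$. Its \emph{class} is the integer $j$ with $2^j\le\omega(e)<2^{j+1}$. Its \emph{deadline} $D(e)$ is the least multiple of $2^j$ that is at least $\lambda(u)+2^j$. Thus
\begin{equation}\label{eq:deadline}
\omega(e)/2<2^j\le D(e)-\lambda(u)<2^{j+1}\le2\omega(e).
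\end{equation}

\medskip\noindent\textbf{Crawling.} To \emph{crawl} from a live vertex $u$, work in $H[\{u\}\cup C]$. Compute a shortest-path tree, rooted at $u$, of the vertices that can be reached by an apparently open path of weight at most $\delta$. If it contains $t$, try to follow its path to $t$. Otherwise, repeatedly delete its non-live leaves, and try to traverse what remains depth-first. This remainder has fewer than $r$ leaves, so it weighs less than $r\delta$. If the traveller is stopped by a blocked edge, he returns to $u$ and restarts the crawl.

Unless $t$ is reached, the result is a known tree of weight less than $r\delta$ that $\delta$-encloses $\{u\}$ in $H[\{u\}\cup C]$. Each try costs at most $2r\delta$, and there are at most $k$ restarts altogether.

\medskip\noindent\textbf{Steps.} While $\tau\le3R$, perform the following step. A vertex is \emph{new} if it joins $T$ in the current step.
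\begin{enumerate}
\item \textbf{Choosing the stride.} Let $\Delta$ be the smallest of $\delta,2\delta,4\delta,\dots$ such that all pending edges with deadline at most $\tau+\Delta$ have range at most $M\Delta$. Call these edges \emph{urgent}, and let $W$ be the set of their heads. If $t\in W$, walk to $t$. If $\Delta>\delta$, then by minimality some urgent edge has range greater than $M\Delta/2$; fix one and call its head $z$.

\item \textbf{Attaching.} Let $U$ be the set of vertices of $W$ with a neighbour in $C(T\cup W)$. Attach $z$ to $T$ by the fixed edge, if $z$ is defined. Attach each other vertex of $U$ by an urgent edge, and visit all the attached vertices. Now $C=C(T\cup W)$. The vertices of $U$ are live leaves, so $|U|<r$.

If $T$ has more than $w$ live leaves, return an overflow. Otherwise, let $Y=U\cup\{x\}$ if $x$ is a live leaf, and $Y=U$ if not. Then $|Y|\le w$.

\item \textbf{Exploring ahead.} There are three cases.
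\begin{enumerate}
\item[(a)] If $\Delta=\delta$, crawl from each vertex of $U$. The step \emph{advances}.
\item[(b)] If $\Delta>\delta$ and $Y$ has diameter at most $M\Delta/6$ in $T$, the step \emph{stalls}.
\item[(c)] Otherwise $w\ge|Y|\ge2$. The subtree spanned by $Y$ has at most $|Y|-2$ vertices of degree at least $3$. So it contains a path $Q$ of weight at least $M\Delta/(6r)$ whose inner vertices have degree $2$ in it. Deleting the edges and inner vertices of $Q$ splits this subtree into trees $A_1,A_2$, which we root at the ends of $Q$. Each contains a vertex of $Y$, and all their leaves are in $Y$.

For $i=1,2$, run $\Sweep_{w-1,\eta'}(H[A_i\cup C],A_i,\Delta)$, with the same set $C$ in both calls. Let $T_i$ be the result. If both calls succeed, the step \emph{advances}. If call $i$ overflows, replace $T$ by $T\cup T_i$ and disregard the other call. Then return an overflow if $T$ has more than $w$ live leaves; otherwise the step \emph{stalls}.
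\end{enumerate}

\item \textbf{Updating.} If the step advances, extend $T$ to a spanning tree of its union with the trees found in item~3. Then repeatedly delete the new leaves that are not live, and add $\Delta$ to $\tau$. In all cases, if $T$ has changed during the step, move to a new live leaf and call it $x$.
\end{enumerate}
When $\tau>3R$, return a success.

\medskip
Let us check that the leaf required in item~4 exists. This is clear after an advance. In case (b), any vertex of $U$ will do, and $U$ is nonempty because $W$ is. Suppose call $i$ overflows in case (c). The component of $t$ is the same for $T\cup T_i$ in $H$ as for $T_i$ in $H[A_i\cup C]$. So the live leaves of $T_i$ are live leaves of $T\cup T_i$. There are at least $w$ of them, while $A_i$ has at most $w-1$ leaves, so one of them is new.

Thus $x$ is the root until $T$ first changes, and it is a live leaf at the beginning of every later step. Since the heads of all urgent edges leave $C$,
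\begin{equation}\label{eq:late}
\text{at the beginning of each step, every pending edge has deadline greater than $\tau$.}
\end{equation}
At most $3k+1$ steps advance, and every stalling step adds a vertex to $T$. The recursion has depth less than $r$, so the running time is polynomial for fixed $r$.

\subsection{Competitive analysis}

We analyse one call, and write $T^*$ for its final tree. We first show that a success is correctly reported.

\begin{lemma}\label{lem:progress}
If the call returns a success, then $T^*$ $R$-encloses $A$.
\end{lemma}
\begin{proof}
Let $P$ be an open path from $A$ to $C(T^*)$. For an advancing step, let $u$ be the last vertex of $P$ outside $C$ at the beginning of the step, and let $v$ be the next vertex of $P$. The edge $uv$ is pending.

If $uv$ is not urgent, then $[\tau,\tau+\Delta]\subseteq[\lambda(u),D(uv)]$. The intervals $[\tau,\tau+\Delta]$ of different advancing steps have disjoint interiors. By~\eqref{eq:deadline}, the strides of all such steps sum to at most $2\omega(P)$.

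If $uv$ is urgent, then $v$ leaves $C$ in item~2. The last vertex $u'$ of $P$ outside $C$ after item~2 is $v$ or comes after $v$, so it belongs to $U$. Let $v'$ follow the last vertex of $P$ outside $C$ at the end of the step. The subpath $P[u',v']$ lies in the graph of one of the crawls or recursive calls of item~3. It starts in the initial tree of that crawl or call and ends in the remaining component of $t$. Hence $\omega(P[v,v'])\ge\omega(P[u',v'])>\Delta$. The subpaths $P[v,v']$ of different steps are edge-disjoint, because $C$ only shrinks. So the strides of these steps sum to at most $\omega(P)$.

The final clock value exceeds $3R$ and is at most $3\omega(P)$. Therefore $\omega(P)>R$.
\end{proof}

The next lemma pays for the steps that make no progress.

\begin{lemma}\label{lem:links}
Summing over all steps, $\sum M\Delta\le14r^2\omega(T^*)+9MR$.
\end{lemma}
\begin{proof}
By~\eqref{eq:deadline}, an urgent edge weighs at most $2(\tau+\Delta)\le6R+2\Delta$. If $\Delta>\delta$, the range of the edge leading to $z$ gives $M\Delta/2<\omega(T^*)+6R+2\Delta$. As $M\ge8$, every step satisfies
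\begin{equation}\label{eq:onestep}
M\Delta\le4\omega(T^*)+3MR .
\end{equation}
We use~\eqref{eq:onestep} for the last step, and for the stalling step in which $x$ is the root, if there is one. The advancing steps other than the last one contribute at most $3MR$. It suffices to bound the contribution of the remaining stalling steps by $12r^2\omega(T^*)$.

\smallskip\noindent\emph{Links.} Consider such a step. Here $x$ is the position at its beginning and $T$ is the tree at its end. A \emph{link} is a pair $(a,b)$ of distinct vertices of $T$, where $b$ is new and $a$ is new or equal to $x$, of one of two types:
\begin{enumerate}
\item[(1)] $ab$ is an edge of $T$;
\item[(2)] $a$ is a non-live leaf, and there is an $(a,b)$-path whose inner vertices are outside $T$ and belonged to $C$ at the beginning of the step.
\end{enumerate}
The \emph{length} of the link is $d_T(a,b)$. We claim that the step has a link of length at least $M\Delta/(6r)$.

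Suppose the step stalls in case (b). If $z\notin U$, then $z$ is a non-live leaf. A path from $z$ to $t$ inside the old set $C$ must meet $U$, and its first vertex in $U$ gives a link from $z$. If $x\notin Y$, then either $x$ has a new child, or it is a non-live leaf and the same argument applies. In both cases there is a link $(x,b)$ with $b\in U\cup\{z\}$. Recall that $d_T(x,z)>M\Delta/2$. If $b=z$, we are done. Otherwise each of $x$ and $z$ is in $Y$ or is linked to a vertex of $Y$. Since $Y$ has diameter at most $M\Delta/6$, one of these links has length at least $M\Delta/6$.

Suppose the step stalls in case (c), after call $i$ overflows. Take $a\in Y\cap A_{3-i}$. It is still a leaf. It is no longer live, because $T_i$ already provides $w$ live leaves. It was live after item~2, so there is a path from $a$ to $t$ whose other vertices were in $C$ at that time. This path meets $T_i$, and its first vertex $b$ in $T_i$ gives a link. The path from $a$ to $b$ in $T$ contains $Q$. This proves the claim.

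\smallskip\noindent\emph{Charging the links.} Choose one such link for each step. An edge of $T^*$ is a link of type (1) at most once. List the links of type (2) in chronological order as $(a_i,b_i)$, with paths $P_i$. Let $C_i$ be the set $C$ at the end of the corresponding step.

As $a_i$ is not live, $P_i$ avoids $C_i$. Consequently $a_i$ is a leaf of $T^*$, and the inner vertices of $P_i$ are outside $T^*$. For $i\ge3$, all vertices of $P_i$ other than $a_i$ lie in $C_{i-1}$. The vertex $a_i$ joined $T$ no earlier than the step of link $i-1$, so $a_i\in C_{i-2}$. Hence $V(P_i)\subseteq C_{i-2}\setminus C_i$, and the paths $P_i$ whose indices have the same parity are pairwise vertex-disjoint.

Suppose that an edge $f$ of $T^*$ lies on the tree paths of $r$ links of the same parity. By disjointness, $f$ is incident with none of their leaves $a_i$. Delete $f$ and these $r$ leaves from $T^*$, which leaves two subtrees. Add the inner vertices of each $P_i$ to the subtree containing $b_i$. We obtain two disjoint connected sets, and each of the $r$ vertices $a_i$ is adjacent to both. This gives a $K_{2,r}$ minor, a contradiction.

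Every edge of $T^*$ thus lies on the tree paths of fewer than $2r$ chosen links. The chosen links have total length at most $2r\omega(T^*)$, so their steps contribute at most $12r^2\omega(T^*)$.
\end{proof}

In each stalling step, consider the heaviest edge attached in item~2. Call it \emph{selected} if its weight exceeds $4\Delta$. The following lemma is the source of the factor $L$.

\begin{lemma}\label{lem:packing}
The selected edges have total weight $O(LR)$.
\end{lemma}
\begin{proof}
Let $e=uv$ be selected, of class $j$, in a step with clock $\tau$ and stride $\Delta$. Then $\lambda(v)=\tau$ and $\Delta<2^{j-1}$. By~\eqref{eq:late}, we have $\tau<D(e)\le\tau+\Delta$. Define the \emph{span} $J(e)=[\lambda(u),\lambda(v)]\subseteq[0,3R]$. By~\eqref{eq:deadline},
\begin{equation}\label{eq:span}
J(e)\subseteq\bigl(D(e)-2^{j+1},\,D(e)\bigr)\qquad\text{and}\qquad\omega(e)/4<2^{j-1}<|J(e)|<2^{j+1}.
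\end{equation}
It therefore suffices to bound the total length of the spans.

No edge $e'$ selected later has the same class and deadline as $e$. Indeed, the tail of $e'$ would have label at most $D(e)-2^j<\tau$. So $e'$ would have been urgent together with $e$, and its head would have left $C$ in that step. Since deadlines of class $j$ are multiples of $2^j$, we get from~\eqref{eq:span} that
\begin{equation}\label{eq:two}
\text{every point lies in at most two spans of each class.}
\end{equation}

\smallskip\noindent\emph{The bounds in terms of $k$ and $S$.} By~\eqref{eq:two}, the spans of one class have total length at most $6R$. The classes of selected edges satisfy $2\delta<2^j<6R$, so there are at most $\log_2(3k)+1$ of them. There are also at most $\log_2S+2$ classes in the whole graph.

\smallskip\noindent\emph{The bound in terms of $p$.} Give label $\infty$ to the vertices of $C(T^*)$. The successive values of $C$ are nested connected sets containing $t$. So the initial set $C$ has a spanning tree $F$, rooted at $t$, in which each of them induces a subtree. Labels do not decrease when one moves away from the root in $T^*$, or towards the root in $F$.

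For selected edges $e=uv$ and $e'=u'v'$, write $e'\prec e$ if the following three conditions hold: $J(e')$ lies in the interior of $J(e)$, the vertex $u$ is an ancestor of $u'$ in $T^*$, and $v$ is an ancestor of $v'$ in $F$. This is a partial order. Let $H_e$ be the component containing $e$ of the subgraph of $H$ induced by the vertices with label in $J(e)$. The \emph{rank} of $e$ is $\pw(H_e)\in\{1,\dots,p\}$. We show that the spans of each rank $q$ have total length $O(R)$.

First, an edge $e$ of rank $q$ cannot have three edges $e_1,e_2,e_3\prec e$ of rank $q$ with pairwise disjoint spans. Suppose it does, and number them in the order of their spans. The graphs $H_{e_i}$ are disjoint connected subgraphs of $H_e$. Any two of them are joined by a path of $H_e$ avoiding the third:
\begin{itemize}
\item for $e_1$ and $e_2$, use the paths of $T^*$ from their tails to $u$;
\item for $e_2$ and $e_3$, use the paths of $F$ from their heads to $v$;
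\item for $e_1$ and $e_3$, go from the tail of $e_1$ to $u$ in $T^*$, cross $e$, and go to the head of $e_3$ in $F$.
\end{itemize}
We conclude with the classical argument for the pathwidth of trees (see~\cite{EST}). In a path decomposition of $H_e$ of width $q$, each $H_{e_i}$ has $q+1$ vertices in some bag, and so contains that bag. The middle one of these three bags meets every path between the two other subgraphs, a contradiction.

It follows that two points suffice to meet the spans of all edges $e'\prec e$ of rank $q$. If $e$ has class $j$, these edges have class at most $j+1$. By~\eqref{eq:span} and~\eqref{eq:two}, their spans have total length at most $4\sum_{j'\le j+1}2^{j'+1}\le64|J(e)|$.

It remains to bound the spans of the edges that are $\prec$-maximal among those of rank $q$. Let $\theta\in(0,3R)$ be a number that is not a label. Consider the maximal edges that have $\theta$ in the middle third of their span. Their tails lie in the subtree of $T^*$ formed by the labels smaller than $\theta$. Their heads lie in the subtree of $F$ formed by the labels larger than $\theta$. Apply Lemma~\ref{lem:few} to each of these two disjoint subtrees, with the other as $X$. The tails then lie on fewer than $r$ paths from the root of $T^*$, and the heads lie on fewer than $r$ paths from the root of $F$.

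Take two of these edges, $e$ and $e'$, that use the same pair of paths. If the class of $e$ exceeds that of $e'$ by at least $4$, then $|J(e')|<|J(e)|/4$ by~\eqref{eq:span}. So $J(e')$ lies in the interior of $J(e)$, and the monotonicity of the labels gives $e'\prec e$. This contradicts maximality. By~\eqref{eq:two}, at most $8$ edges use each pair of paths, so $\theta$ lies in at most $8r^2$ middle thirds. The maximal spans therefore have total length at most $3\cdot8r^2\cdot3R$.

Summing over the ranks gives $O(pR)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sweep}]
By Lemma~\ref{lem:progress}, only the two numerical bounds remain to be proved.

We first bound the growth $\gamma=\omega(T^*)-\omega(A)$. Item~2 attaches at most $r$ edges in each step.
\begin{itemize}
\item In an advancing step other than the last one, each weighs at most $M\Delta$. These edges total at most $3rMR$.
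\item In the last step, each weighs at most $6R+2\Delta$.
\item In a stalling step, each weighs at most $4\Delta$ or at most as much as the selected edge.
\end{itemize}
All vertices of $Y$ are within distance $M\Delta$ of $x$ in $T$, so $\omega(A_1)+\omega(A_2)\le rM\Delta$. The trees found in item~3 thus add at most $r^2\Delta$ in case (a), and at most $2c'L\Delta+\eta'rM\Delta$ in case (c). Using Lemma~\ref{lem:packing}, then~\eqref{eq:m}, and then Lemma~\ref{lem:links}, we obtain
\begin{align*}
\gamma&\le O(MR)+\sum\bigl(2c'L+r^2+4r+\eta'rM\bigr)\Delta\\
&\le O(MR)+2\eta'r\sum M\Delta\\
&\le O(MR)+28r^3\eta'\,\omega(T^*)\;=\;O(LR)+\frac\eta2\bigl(\omega(A)+\gamma\bigr).
\end{align*}
As $\eta\le1$, this gives $\gamma\le O(LR)+\eta\,\omega(A)$.

We now bound the distance walked. Restarted crawls cost at most $2r\delta k=2rR$ in total. Apart from them, a step costs $O(M\Delta)$. Indeed, the attached vertices and the roots of $A_1,A_2$ are within distance $M\Delta$ of $x$. A recursive call costs at most $c'(L\Delta+rM\Delta)$. The next position is reached by retracing part of the walk of the step. Finally, returning to the root at the end of the call at most doubles the total. By Lemma~\ref{lem:links}, the distance walked is $O(\omega(T^*)+MR)=O(LR+\omega(A))$.
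\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minor}]
Run $\Sweep_{r-1,1}(G,\{s\},R)$, starting with $R$ equal to the minimum edge weight and doubling $R$ after each call. By Lemma~\ref{lem:few}, no call overflows. A success shows that $\dopt>R$. So the traveller reaches $t$ in a call with $R\le2\dopt$, after walking at most $4cL\,\dopt$.
\end{proof}

\subsection{Minor-closed families and bounded cuts}

An \emph{apex-forest} is a graph that becomes a forest when one vertex is deleted; $K_{2,r}$ is an example. We use the following result, conjectured by Seymour.

\begin{theorem}[Dang and Thomas~\cite{DT}; Huynh, Joret, Micek and Wood~\cite{HJMW}]\label{thm:seymour}
For every apex-forest $H_1$ and every outerplanar graph $H_2$, there is an integer $p$ such that every $2$-connected graph of pathwidth at least $p$ has $H_1$ or $H_2$ as a minor.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:tri}]
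Case (i) is Westphal's theorem~\cite{We}, whose lower bound uses a weighted $K_{2,k+1}$. Case (ii) follows from Theorem~\ref{thm:minor} and the lower bound of Theorem~\ref{thm:outer}. In case (iii), the blocks of the graphs of $\F$ have bounded pathwidth by Theorem~\ref{thm:seymour}. We conclude with Theorem~\ref{thm:minor} and Lemma~\ref{lem:blocks}.

With unit weights, Theorem~\ref{thm:minor} with $S=1$ handles cases (ii) and (iii). In case (i), take $K_{2,k+1}$ with $s$ and $t$ as its two vertices of degree $k+1$. Block the edge to $t$ at the first $k$ middle vertices visited. The traveller walks at least $2k+2$, while $\dopt=2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cuts}]
By Lemma~\ref{lem:blocks}, it suffices to treat a $2$-connected block $B$ with entry $s'$ and exit $t'$. Its minimal $(s',t')$-cuts are minimal $(s,t)$-cuts of $G$, so they have at most $\mu$ edges.

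We claim that, for every partition of $V(B)$ into two connected sets $X$ and $Y$, at most $2\mu$ edges join $X$ to $Y$. If the partition separates $s'$ from $t'$, these edges form a minimal $(s',t')$-cut. So suppose $s',t'\in X$, and contract $Y$ into a vertex $y$. The resulting graph is $2$-connected: $y$ is not a cut vertex since $X$ is connected, and no other vertex is a cut vertex since $B$ is $2$-connected.

By the $st$-numbering theorem~\cite{LEC}, applied after adding the edge $s't'$, the vertices of this graph can be ordered from $s'$ to $t'$ so that every other vertex has an earlier and a later neighbour. All proper prefixes and suffixes of this order are connected. The cuts just before and just after $y$ therefore give two minimal $(s',t')$-cuts of $B$. Together they contain all edges between $X$ and $Y$, which proves the claim.

Any two disjoint connected sets of $B$ extend to such a partition, so at most $2\mu$ edges join them. Hence $B$ has no $K_{2,2\mu+1}$ minor. Nor does it have as a minor the fan obtained by joining a vertex to all vertices of a path on $2\mu+1$ vertices. This fan is outerplanar, so Theorem~\ref{thm:tri}(iii) applies.
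\end{proof}

\section{Perspectives}

With arbitrary weights, minor-closed families have exactly three competitive regimes, and outerplanar graphs form the smallest family whose ratio is unbounded. Some quantitative questions remain.

The leading constant for outerplanar graphs lies between $2/\log_2\varphi\approx2.88$ and $4$. The gap comes from the return trips. \Ruler\ walks back along the chords it has pushed, whereas Lemma~\ref{lem:golden} only charges for a cheapest way back.

Our constant $c_r$ grows very quickly with $r$, and we have not tried to optimize it. The best dependence on $r$ in Theorem~\ref{thm:minor}, and on $\mu$ in Corollary~\ref{cor:cuts}, is open.

Finally, randomization improves the ratio of the parking permit problem exponentially~\cite{Me}. It is natural to ask whether the optimal randomized ratio in case (ii) of Theorem~\ref{thm:tri} is $\Theta(\log\log k)$.

\end{document}
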